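\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,mathrsfs}
\numberwithin{equation}{section}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Li}{Li}
\DeclareMathOperator*{\Res}{Res}
\newcommand{\W}{\mathscr{W}}
\newcommand{\G}{\mathscr{G}}
\newcommand{\F}{\mathscr{F}}
\newcommand{\up}{\uparrow}
\newcommand{\dn}{\downarrow}
\newcommand{\wk}[2]{\langle #1,#2\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{A connection formula for semiclassical irregular conformal blocks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove the relation between the small and large $t$ expansions of the rank one irregular semiclassical conformal block conjectured by Carneiro da Cunha and Cavalcante, and put it in closed form. The two blocks differ by seven dilogarithms and a quadratic polynomial, which include the full dependence on the external weights. We show that the large $t$ continued fraction converges for all non-real $t$ and computes a Stokes parameter of the confluent Heun equation exactly. We then find the large order behavior of the large $t$ series for all complex parameters: it either diverges factorially or converges to an algebraic function. The latter happens for some gravitational spheroidal harmonics.
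\end{abstract}

\section{Introduction}

Semiclassical conformal blocks govern Virasoro correlation functions at large central charge. Their derivative in the modulus $t$ is the accessory parameter of a second order differential equation with one monodromy parameter held fixed \cite{Zam,LLNZ}. Through this property they enter spectral problems for the Heun equation and its confluent forms, including those of black hole perturbation theory \cite{BILT}.

Different expansion points call for different monodromy parameters. For the confluent Heun equation, the small $t$ block is labelled by a Floquet exponent $\sigma$. The large $t$ block is labelled by a period $\nu$, and was constructed as a formal series by Lisovyy and Naidiuk \cite{LN}. Its recent extension to all confluent cases \cite{INS} is also formal.

Carneiro da Cunha and Cavalcante \cite{CC} conjectured that the two blocks are related by a canonical transformation depending on monodromy data alone. They also gave evidence for three further statements. A two-sided continued fraction should determine the accessory parameter at fixed $\nu$ and finite $t$. The large $t$ series should in general diverge. Finally, this series should be recoverable from the small $t$ recurrence by a linear substitution for $\sigma$.

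The closest results are the following. For four regular points, the transformation between channels is generated by the volume of a hyperbolic tetrahedron \cite{NRS}. For the Mathieu equation, which has no external weights, the connection problem for semiclassical blocks was studied through blow-up equations in \cite{GMS}; see also \cite{LR}. Connection constants for the $c=1$ expansions of the Painlev\'e V tau function were proposed in \cite{LNR}. Large order behavior has been studied at quantized $\nu$ and special weights: for the Mathieu equation \cite{SR}, rigorously for the two-center Coulomb problem \cite{GGHS}, and for the scalar spheroidal equation \cite{Mey}.

In this paper we prove the conjecture and compute the transformation, in \eqref{eq:F} and \eqref{eq:main}. A canonical transformation fixes its generating function only up to a function of the external weights, and we determine that function too. We also settle the three other statements. The continued fraction is exact, see \eqref{eq:exact}, and the substitution \eqref{eq:subst} holds to all orders. The growth of the coefficients is given by \eqref{eq:large}, which yields the complete list \eqref{eq:qes} of convergent cases. As in \cite{CC}, the blocks are defined as primitives of the accessory parameter. We do not study the limit of the Virasoro series themselves.

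\section{Conformal blocks: monodromy data}

Let $\delta_j=(1-\theta_j^2)/4$ for $j=0,1,\star$, and let $\kappa=(1-\theta_\star)/2$ and $p=z(z-1)$. The confluent Heun equation of \cite{CC} can be written as
\begin{equation}
\psi''=Q\psi,\qquad
Q=\frac{t^2}{4}-\frac{t\kappa(z-\frac12)+E-\frac12\kappa^2}{p}
-\frac{\delta_0}{z^2}-\frac{\delta_1}{(z-1)^2},
\label{eq:che}
\end{equation}
where $E=tc+\delta_\star-\delta_0-\delta_1+\frac12\kappa(\kappa-t)$ and $c$ is the accessory parameter used there. We normalize blocks by $t\partial_t\W=E$. Compared with $\partial_t\W=c$, this adds the same elementary term to both blocks. The external weights are encoded in
\begin{equation}
\mu_{1,2}=\tfrac12(-\kappa\pm\theta_0),\qquad
\mu_{3,4}=\tfrac12(\kappa\pm\theta_1),\qquad m_j=e^{2\pi i\mu_j}.
\end{equation}
Since $\sum_j\mu_j=0$, we take $\mu_2,\mu_3,\mu_4$ as independent. Thus $\partial/\partial\mu_2=-2\,\partial/\partial\theta_0$.

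Cut the plane along $(-\infty,0]$ and $[1,\infty)$. For $|\arg t|<\pi/2$, define solutions $R^\up,L^\up$ by the behavior
\begin{equation}
R\simeq e^{-tz/2}(-p)^{\kappa/2},\qquad
L\simeq t^{-1}e^{tz/2}(-p)^{-\kappa/2}
\label{eq:RL}
\end{equation}
as $z\to\infty$ in $0\le\arg z\le\pi$. Define $R^\dn,L^\dn$ likewise in $-\pi\le\arg z\le0$. By the standard theory of irregular points \cite{Olver}, these solutions are entire in $(\log t,E,\mu)\in\mathbb C^5$. Their asymptotic expansions hold for $|\arg tz|<3\pi/2$ in the case of $R$, and for $|\arg tz\mp\pi|<3\pi/2$ in the case of $L^\up,L^\dn$.

Write $\wk fg=fg'-f'g$. Both pairs have Wronskian $\wk RL=1$, so
\begin{equation}
R^\dn=X_+R^\up+Y_1L^\up,\qquad L^\dn=Y_0R^\up+X_-L^\up,\qquad
Y:=Y_0Y_1=X_+X_--1.
\label{eq:X}
\end{equation}
The map $(t,\kappa)\to(-t,-\kappa)$ fixes $Q$, exchanges the two behaviors in \eqref{eq:RL}, and negates the set of $\mu_j$. Hence
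\begin{equation}
X_-(t,E,\kappa)=X_+(e^{\pi i}t,E,-\kappa).
\label{eq:sym}
\end{equation}

Let $M_0,M_1$ denote counterclockwise continuation from $z=\frac12$ around $0$ and $1$. Put $k=e^{\pi i\kappa}$ and $T_j=2\cos\pi\theta_j$. The solution recessive along each cut is unique up to scale, so $M_1R^\dn=kR^\up$ and $M_0L^\up=k^{-1}L^\dn$. Together with $\Tr M_j=-T_j$ and $\det M_j=1$, this gives, in the basis $(R^\up,L^\up)$,
\begin{equation*}
M_1=\begin{pmatrix}-T_1-\frac{X_+}{k}&\frac{k+T_1X_++X_+^2/k}{Y_1}\\[3pt]
-\frac{Y_1}{k}&\frac{X_+}{k}\end{pmatrix},\qquad
M_0=\begin{pmatrix}-T_0-\frac{X_-}{k}&\frac{Y_0}{k}\\[3pt]
-\frac{k+T_0X_-+X_-^2/k}{Y_0}&\frac{X_-}{k}\end{pmatrix}.
\end{equation*}
We will see in \eqref{eq:whit} that $Y$ is not identically zero. Define $\sigma=2a$ and $s=e^{2\pi ia}$ by $\Tr M=-s-s^{-1}$, where $M=M_1M_0$. Multiplying the matrices, we find the monodromy cubic of Painlev\'e V \cite{vdPS,LNR} in the form
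\begin{equation}
(s+s^{-1})Y=X_+^2+X_-^2+X_+\sum_jm_j+X_-\sum_jm_j^{-1}+\sum_{i<j}m_im_j.
\label{eq:cubic}
\end{equation}
We will also use the coordinate
\begin{equation}
Z=-\frac{X_-+m_1^{-1}}{X_++m_1},\qquad\text{for which}\qquad
Y=-(1+X_+/m_1)(1+m_1X_+Z).
\label{eq:Z}
\end{equation}
Eliminating $X_-$ from \eqref{eq:cubic} and multiplying by $m_1Z/(X_++m_1)$ turns the cubic into
\begin{equation}
(1+sZ)(1+Z/s)(1+m_1X_+Z)=\prod_{j=2}^4(1-m_1m_jZ).
\label{eq:saddle}
\end{equation}
Apart from the root $Z=0$, this is a quadratic equation for $Z$.

To interpret $Z$, take $\theta_0\notin\mathbb Z$ and let $\Phi=z^{(1+\theta_0)/2}(1+O(z))$ be a Frobenius solution. Its $M_0$ eigenvalue is $-km_1$, so $\Phi=C(L^\dn+L^\up/m_1)$ with $C=\wk\Phi{L^\up}/Y_0$. Therefore
\begin{equation*}
\wk{R^\up}\Phi=C(X_-+m_1^{-1}),\qquad
\wk{R^\up}{M\Phi}=-m_1\wk{R^\dn}\Phi=-C(X_++m_1),
\end{equation*}
and $Z=\wk{R^\up}\Phi/\wk{R^\up}{M\Phi}$. For $\sigma\notin\mathbb Z$, choose Floquet solutions with $Mf_\pm=-s^{\pm1}f_\pm$. Expand $R^\up=r_+f_++r_-f_-$ and $\Phi=\phi_+f_++\phi_-f_-$. The expression for $Z$ becomes
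\begin{equation}
H:=\frac{r_-\phi_+}{r_+\phi_-}=\frac{1+Z/s}{1+sZ}.
\label{eq:H}
\end{equation}
We can also write $\Phi=-CY_1^{-1}(1+X_+/m_1)(R^\up+m_1ZR^\dn)$. Applying $M_1R^\dn=kR^\up$ and $M_1R^\up=-T_1R^\up-R^\dn/k$, and then using \eqref{eq:Z}, we obtain
\begin{equation}
\wk\Phi{M_1\Phi}=\frac{\wk\Phi{L^\up}^2}{kY_0}\,J,\qquad
J=\frac{(1+X_+/m_1)(1-m_1m_3Z)(1-m_1m_4Z)}{1+m_1X_+Z}.
\label{eq:J}
\end{equation}

\section{The irregular block at large $t$}

We first construct the accessory parameter at fixed $X_\pm$ as an analytic function. Put $E=-tw$, with $w$ and $\mu$ bounded. Then $Q=\frac14t^2-tq+V$, where
\begin{equation*}
q=\frac{\kappa_0}{z}+\frac{\kappa_1}{z-1},\qquad
\kappa_{0,1}=\tfrac12\kappa\pm w,\qquad
V=\frac{\kappa^2}{2p}-\frac{\delta_0}{z^2}-\frac{\delta_1}{(z-1)^2}.
\end{equation*}
With $d(z)=\min(|z|,|z-1|)$ we have $q=O(d^{-1})$ and $q',V=O(d^{-2})$.

Fix $\epsilon>0$. Consider a line or half-line with direction $e^{i\beta}$, where $\Re(te^{i\beta})\ge\epsilon|t|$, on which $|t|d\ge\Lambda\ge1$. The Riccati equation for $\psi'/\psi=-\frac t2+q+g$ follows from
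\begin{equation}
g(z)=\int_z^{\infty e^{i\beta}}e^{-t(z'-z)}\big[(q+g)^2+q'-V\big](z')\,dz'.
\label{eq:ric}
\end{equation}
Use the norm $\sup d^2|g|$. Since $d(z)/d(z')\le1+|t||z-z'|$, the integration operator has norm $O(1/t)$. On a ball of radius $O(1/t)$, the bracket is bounded and has Lipschitz constant $O(|t|/\Lambda)$. For $\Lambda$ large enough, \eqref{eq:ric} is therefore a contraction. Its fixed point describes the recessive solution and obeys, uniformly,
\begin{equation}
g=O(t^{-1}d^{-2}).
\label{eq:gbound}
\end{equation}

The Riccati equation also has a formal solution $\sum_{n\ge1}g_nt^{-n}$, with $g_1=q^2+q'-V$. Each $g_n$ is rational, is $O(z^{-2})$ at infinity, and has poles only at $0$ and $1$, of order at most $n+1$. If $d$ is bounded below, the $N$-th partial sum solves \eqref{eq:ric} up to $O(t^{-N-1})$ in norm. It thus approximates $g$ to the same accuracy.

Apply this to $R^\dn$, on a line through $z=\frac12$ directed into the lower half-plane. By \eqref{eq:X}, the function $\varphi=e^{tz/2}(-p)^{-\kappa/2}R^\dn$ tends to $1$ at the lower end and to $X_+$ at the upper end. Integrating $\varphi'/\varphi=-w/p+g$ upwards gives $\log X_+=2\pi iw+\int g\,dz$. The same argument applies to $R^\up$ and $X_-$ with the ends exchanged. Varying the direction of the line, we find $X_\pm=e^{\pm2\pi i\nu_\pm}$, where
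\begin{equation}
\nu_\pm\sim w+\sum_{n\ge1}t^{-n}\Res_{z=0}g_n=w+\frac{2w^2}{t}+\ldots
\label{eq:period}
\end{equation}
in closed subsectors of $|\arg t\mp\frac\pi2|<\pi$. By Rouch\'e's theorem, the equation $\nu_\pm=\nu$ has a unique root $w$ near $\nu$ for large $t$. This defines holomorphic functions $E_\pm(\nu,t)$ in the two sectors, with a common expansion
\begin{equation}
E_\pm(\nu,t)\sim\hat E(\nu,t)=-\nu t+2\nu^2+\sum_{n\ge1}E_n(\nu)\,t^{-n}.
\label{eq:series}
\end{equation}

The bound \eqref{eq:gbound} also controls the neighborhoods of the regular singular points. Let $t\to+\infty$ with $E=E_+(\nu,t)$. For $\zeta=t(z-1)\ge\Lambda$ it gives
\begin{equation*}
e^{\pi i\kappa/2}e^{t/2}t^{\kappa_1}R^\up
=e^{-\zeta/2}\zeta^{\kappa_1}(1+\zeta/t)^{\kappa_0}\big(1+O(1/\zeta)\big),
\end{equation*}
with bounded logarithmic derivative, uniformly in $t$. In the variable $\zeta$, equation \eqref{eq:che} tends to Whittaker's equation. Every subsequential limit of the left side is therefore the Whittaker function $W_{\kappa_1,\theta_1/2}(\zeta)$, with $\kappa_1$ evaluated at $w=\nu$. In the same way, at fixed $tz$,
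\begin{equation*}
e^{\pi i\kappa/2}t^{1-\kappa_0}L^\up\to W_{-\kappa_0,\theta_0/2}(e^{-\pi i}tz),\qquad
t^{(1+\theta_0)/2}\Phi\to M_{\kappa_0,\theta_0/2}(tz).
\end{equation*}
For $R^\dn$ and $L^\dn$ one replaces $\pi i$ by $-\pi i$. We now use the identities \cite[\S13.14]{DLMF}
\begin{equation}
W_{\kappa,a}=\sum_\pm\frac{\Gamma(\mp2a)\,M_{\kappa,\pm a}}{\Gamma(\frac12\mp a-\kappa)},\qquad
M_{-\kappa,a}(e^{\pm\pi i}\zeta)=e^{\pm\pi i(\frac12+a)}M_{\kappa,a}(\zeta),
\label{eq:WM}
\end{equation}
and $\wk{M_{\kappa,a}}{M_{\kappa,-a}}=-2a$. With $\Gamma_j=\Gamma(\frac12+\nu-\mu_j)$ and generic $\nu,\mu$, they give
\begin{equation}
Y_0\simeq\frac{2\pi i\,t^{2\kappa_0-1}}{\Gamma_1\Gamma_2},\qquad
Y_1\simeq-\frac{2\pi i\,e^{-t}t^{1-2\kappa_1}}{\Gamma_3\Gamma_4},\qquad
\wk\Phi{L^\up}^2\simeq-\frac{m_1\Gamma(1+\theta_0)^2}{\Gamma_2^2}\,t^{2\kappa_0-1-\theta_0}.
\label{eq:whit}
\end{equation}

We turn to the continued fraction. In the Jaff\'e variable $y=z/(z-1)$ \cite{Jaffe,Leaver}, any $\varphi=e^{tz/2}(-p)^{-\kappa/2}\psi$ satisfies
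\begin{equation*}
p\varphi''+(\kappa p'-tp)\varphi'
+\Big[E+\frac{\kappa^2}{2}-\kappa+\frac{\kappa^2-2\kappa}{4p}+\frac{\delta_0}{y}+\delta_1y\Big]\varphi=0 .
\end{equation*}
Here $p\partial_z=-y\partial_y$, $1/p=y-2+1/y$ and $p'/p=y-1/y$. For $\varphi=\sum_{x\in\nu+\mathbb Z}b_xy^x$ this becomes
\begin{equation}
\begin{gathered}
A(x-\tfrac12)\,b_{x-1}+D(x)\,b_x+B(x+\tfrac12)\,b_{x+1}=0,\\
A(x)=(x-\mu_3)(x-\mu_4),\qquad B(x)=(x-\mu_1)(x-\mu_2),\qquad D(x)=E+tx-2x^2.
\end{gathered}
\label{eq:rec}
\end{equation}
With $P=AB$, the associated continued fraction equation is
\begin{equation}
D(\nu)=\F_++\F_-,\qquad
\F_\pm=\cfrac{P(\nu\pm\frac12)}{D(\nu\pm1)-\cfrac{P(\nu\pm\frac32)}{D(\nu\pm2)-\ldots}}\ .
\label{eq:cf}
\end{equation}
This is the large $t$ equation of \cite{CC}, obtained there from a series of Kummer functions. Indeed, the coefficients of that paper obey $A_{n+1}D_n=16P(\nu+n+\frac12)$ and $B_n+tC_n=-4D(\nu+n)$.

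The key point is that $\sum b_xy^x$ is a Fourier series on a circle passing through the irregular singularity. As $y=e^{i\vartheta}$ runs over $0<\vartheta<2\pi$, the point $z$ runs up the line $\Re z=\frac12$. Let $0<\arg t<\pi$. The only solutions $\varphi$ bounded at $\vartheta=0$ are multiples of the one given by $R^\dn$, which is asymptotic there to a power series in $1/z=1-e^{-i\vartheta}$. At $\vartheta=2\pi$ the term $Y_1L^\up$ in \eqref{eq:X} is exponentially small. So there $\varphi$ is asymptotic to $X_+$ times the same series. Both expansions can be differentiated.

If $X_+=e^{2\pi i\nu}$, then $e^{-i\nu\vartheta}\varphi$ is smooth and periodic. Its Fourier coefficients decrease faster than any power and solve \eqref{eq:rec}. Conversely, a nonzero rapidly decreasing solution of \eqref{eq:rec} gives a bounded $\varphi$ with $\varphi(2\pi)=e^{2\pi i\nu}\varphi(0)$, which forces $X_+=e^{2\pi i\nu}$.

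The recurrence has a double characteristic root. By the Birkhoff--Adams theorem \cite[\S2.9(ii)]{DLMF}, at each end of the lattice it has two solutions
\begin{equation*}
b_{\nu+n}\simeq|n|^{-\kappa-3/4}\exp\big(\pm2\sqrt{-tn}\big).
\end{equation*}
For non-real $t$ one of them is minimal and rapidly decreasing. Suppose $P$ has no zero in $\nu+\frac12+\mathbb Z$. Pincherle's theorem \cite{Gau} says that a tail converges exactly when there is a minimal solution at its end. Its value is then $\F_+=-B(\nu+\frac12)b_{\nu+1}/b_\nu$ or $\F_-=-A(\nu-\frac12)b_{\nu-1}/b_\nu$, computed on that solution. So \eqref{eq:cf} says that one solution is minimal at both ends, provided we count $\F_+=\F_-=\infty$ as a root. The lower half-plane follows from \eqref{eq:sym} and $x\to-x$. We have shown the following.

\medskip
\noindent\emph{For $0<\pm\arg t<\pi$, both tails converge on the Riemann sphere. If neither terminates, then}
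\begin{equation}
D(\nu)=\F_++\F_-\quad\Longleftrightarrow\quad X_\pm(t,E)=e^{\pm2\pi i\nu}.
\label{eq:exact}
\end{equation}

The error in the $N$-th approximant of a finite $\F_\pm$ is of the order of the ratio of minimal to dominant solutions, namely $O(e^{-4\sqrt N\Re\sqrt{\mp t}})$. For real $t\ne0$ one end has no minimal solution, and that tail diverges unless it terminates.

Equation \eqref{eq:cf} involves $\mu$ only through $P$. By \eqref{eq:period}, the points with $X_+\ne0,-m_j$ are dense, and there \eqref{eq:exact} applies. Using \eqref{eq:sym} and \eqref{eq:cubic} as well, we conclude that \emph{$X_\pm$ and $\cos\pi\sigma$ are symmetric in $\mu_1,\ldots,\mu_4$ at fixed $t$ and $E$.}

It follows that the implication from left to right in \eqref{eq:exact} also holds for terminating fractions. We can relabel the $\mu_j$ so that a zero cutting the lattice on the left belongs to $B$, and one on the right to $A$. The truncated solution then extends by zero.

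We now check that \eqref{eq:series} is the series computed in \cite{CC}. Consider a recurrence $\alpha_nb_{n-1}+\gamma_nb_n+\beta_nb_{n+1}=0$ over $\mathbb C[[1/t]]$. Assume that $b_0$ and the $\gamma_n$ with $n\neq0$ are invertible, and that $\alpha_{n+1}\beta_n=O(1/t)$. Eliminating $b_{\pm1},\ldots,b_{\pm N}$ gives the $N$-th approximant of the continued fraction equation, up to multiples of
\begin{equation}
\beta_0\cdots\beta_N\,b_{N+1}\qquad\text{and}\qquad\alpha_0\cdots\alpha_{-N}\,b_{-N-1}.
\label{eq:rem}
\end{equation}
At $E=\hat E$, the formal Riccati solution gives $\varphi=y^\nu(1+O(1/t))$. Its coefficients are Laurent polynomials in $y$, because each $pg_n$ is one. After dividing \eqref{eq:rec} by $t$, both terms in \eqref{eq:rem} are $O(t^{-N-1})$. Hence $\hat E$ is the formal root of \eqref{eq:cf} with leading term $-\nu t$, which is unique by iteration. For instance, $E_1=P(\nu+\frac12)-P(\nu-\frac12)$.

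The small $t$ recurrence of \cite{CC} arises from $\psi=e^{tz/2}(z-1)^{(1-\theta_1)/2}\sum b_xz^{x+\theta_1/2}$ with $x\in\frac\sigma2+\mathbb Z$. It reads
\begin{equation*}
t(x-\tfrac12+\kappa)b_{x-1}
+\big[tc+\delta_\star+x^2-\tfrac14-t(x+\kappa+\tfrac{\theta_1}2)\big]b_x
-\big[(x+\tfrac{1+\theta_1}2)^2-\tfrac{\theta_0^2}4\big]b_{x+1}=0.
\end{equation*}
Let $S_1=-\frac t2+\ldots$ and $S_2=\frac t2+\ldots$ be the two formal solutions for $\psi'/\psi$ at $E=\hat E$. The sum $S_1+S_2=-\partial_z\log(S_2-S_1)$ has no residue, so $\Res_{z=0}S_2=-\frac\kappa2-\nu$. Thus $\exp\int S_2$ has the required form, with
\begin{equation}
\sigma=-2\nu-\theta_1-\tfrac12(1-\theta_\star).
\label{eq:subst}
\end{equation}
The bound on pole orders gives $b_{\sigma/2-n}=O(t^{-n})$ for $n\ge0$. Since $\beta_n=O(1/t)$, the terms \eqref{eq:rem} are again $O(t^{-N-1})$. \emph{The small $t$ continued fraction, expanded at large $t$, therefore gives $\hat E$ to all orders under \eqref{eq:subst}.}

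\section{The connection formula}

The function $\Tr M$ is entire in $(t,E)$. At $t=0$ equation \eqref{eq:che} is hypergeometric, and $E=\frac12\sum\mu_j^2-a^2-\frac14$. For $2a\notin\mathbb Z$, the implicit function theorem then defines the accessory parameter $E_s(a,t)$ as a convergent series in $t$. Let
\begin{equation*}
\G(x)=\int_0^x\log\frac{\Gamma(\frac12+x')}{\sqrt{2\pi}}\,dx',\qquad\ell_j=\mu_1+\mu_j.
\end{equation*}
The two blocks are
\begin{align}
\W_s&=E_s(a,0)\log t+\sum_\pm\Big[\G(\tfrac12\pm2a)-\sum_{j=2}^4\G(\ell_j\pm a)\Big]
+\int_0^t\big[E_s(a,t')-E_s(a,0)\big]\frac{dt'}{t'},\label{eq:Ws}\\
\W_u&=-\nu t+2\nu^2\log t-\sum_{j=1}^4\G(\nu-\mu_j)+U,\qquad
U=-\int_t^\infty\big[E_+(\nu,t')+\nu t'-2\nu^2\big]\frac{dt'}{t'}.\label{eq:Wu}
\end{align}
Other conventions for the $t$-independent terms, such as those of \cite{CC}, add explicit functions of $(a,\mu)$ or $(\nu,\mu)$.

We begin by computing the derivatives of $\W_s$, for generic $a,\mu$ and small $t$. Relations of this type appear in \cite{NRS,LLNZ,BILT}. We derive the ones we need by realizing Goldman's twist flow \cite{Gol} directly on the equation.

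For a function $v$, put $\mathcal L_v\psi=v\psi'-\frac12v'\psi$ and $\delta_vQ=2Qv'+Q'v-\frac12v'''$. On solutions of \eqref{eq:che},
\begin{equation}
(\partial_z^2-Q)\mathcal L_v\psi=(\delta_vQ)\psi,\qquad
\wk{\mathcal L_v\psi_1}{\psi_2}+\wk{\psi_1}{\mathcal L_v\psi_2}=0.
\label{eq:lie}
\end{equation}
The function $u=f_+f_-/\wk{f_+}{f_-}$ is single-valued off $[0,1]$. It satisfies $\mathcal L_uf_\pm=\mp\frac12f_\pm$, and hence $\delta_uQ=0$. The Cauchy decomposition of $u/p$ gives $u=v_o-v_i$. Here $v_i$ is entire and vanishes at $0$ and $1$, while $v_o=\alpha z+O(1)$ is holomorphic off $[0,1]$.

For any variation of $Q$, integrating $\wk{f_-}{\delta f_+}'=f_+f_-\,\delta Q$ around $[0,1]$ gives $2\pi i\,\delta a=-\oint u\,\delta Q\,dz$. Since $\partial_EQ=-1/p$ and $\partial_{\theta_0}Q=\theta_0/2z^2$, we get
\begin{equation}
\partial_Ea=\alpha,\qquad2\partial_{\theta_0}a=-\theta_0\big(\alpha-v_i'(0)\big).
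\label{eq:var}
\end{equation}

The function $\delta_{v_i}Q=\delta_{v_o}Q$ has at most simple poles at $0$ and $1$. At infinity it equals $\alpha(\frac12t^2-t\kappa/z)+O(z^{-2})$. It therefore differs from $\alpha\,t\partial_tQ$ by a multiple of $1/p$, so it equals $\xi Q$ for a tangent vector $\xi=\alpha\,t\partial_t+\alpha'\partial_E$.

By \eqref{eq:lie}, the operators $\nabla_{i,o}=\xi-\mathcal L_{v_{i,o}}$ take families of solutions to solutions. They commute with $M$, whose eigenvalues are distinct. Hence $\xi a=0$, and
\begin{equation*}
\nabla_if_\pm=\gamma_\pm f_\pm,\qquad\nabla_of_\pm=(\gamma_\pm\pm\tfrac12)f_\pm
\end{equation*}
for some constants $\gamma_\pm$. The behavior at $z=0$ gives $\nabla_i\Phi=-\frac12\theta_0v_i'(0)\Phi$. The solution $\nabla_oR^\up$ is recessive, so it is proportional to $R^\up$. Taking Floquet components, we find
\begin{equation*}
\xi\log(\phi_+/\phi_-)=\gamma_--\gamma_+,\qquad\xi\log(r_+/r_-)=\gamma_--\gamma_+-1,
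\end{equation*}
and so $\xi\log H=1$. Since $\nabla_i$ also commutes with $M_1$, \eqref{eq:lie} gives $\xi\log\wk\Phi{M_1\Phi}=-\theta_0v_i'(0)$. Now $\xi$ is $\alpha\,t\partial_t$ at fixed $a$. Comparing with \eqref{eq:var}, we obtain
\begin{equation}
t\partial_t\log H\big|_a=\partial_aE_s,\qquad
t\partial_t\log K_2\big|_a=2\partial_{\theta_0}E_s,\qquad
K_2:=\frac{2\pi i\,t^{\theta_0}\wk\Phi{M_1\Phi}}{\Gamma(1+\theta_0)^2}.
\label{eq:flow}
\end{equation}

The integration constants follow from the limit $t\to0$. Normalize $f_\pm=z^{1/2\pm a}\sum_{n\in\mathbb Z}c_nz^n$ by $c_0=1$. At fixed $z$, these tend to the hypergeometric solutions $z^{1/2\pm a}(1+O(1/z))$. At fixed $\zeta=tz$ the equation is also regular in $t$, and $t^{1/2\pm a}f_\pm\to M_{\kappa,\pm a}(\zeta)$, while $e^{\pi i\kappa/2}t^\kappa R^\up\to W_{\kappa,a}(\zeta)$. Finally, at $t=0$,
\begin{equation*}
\Phi=z^{(1+\theta_0)/2}(1-z)^{(1+\theta_1)/2}\,
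{}_2F_1(\tfrac12+\ell_3-a,\tfrac12+\ell_3+a;1+\theta_0;z).
\end{equation*}
Equation \eqref{eq:WM} and Gauss' connection formula in the upper half-plane give
\begin{equation*}
\frac{r_-}{r_+}\simeq t^{-2a}\frac{\Gamma(2a)\Gamma(\frac12+\ell_2-a)}{\Gamma(-2a)\Gamma(\frac12+\ell_2+a)},\qquad
\phi_\pm\to\frac{e^{\pi i(\theta_0/2\mp a)}\Gamma(1+\theta_0)\Gamma(\pm2a)}
{\Gamma(\frac12+\ell_3\pm a)\Gamma(\frac12+\ell_4\pm a)}.
\end{equation*}
We also have $-e^{\pi i\theta_0}\wk\Phi{M_1\Phi}=\wk\Phi{M\Phi}=(s-s^{-1})\phi_+\phi_-\wk{f_+}{f_-}$ and $\wk{f_+}{f_-}\to-2a$. Hence
\begin{equation*}
sH\simeq t^{-2a}\frac{\Gamma(1+2a)^2}{\Gamma(1-2a)^2}\prod_{j=2}^4\frac{\Gamma(\frac12+\ell_j-a)}{\Gamma(\frac12+\ell_j+a)},\qquad
K_2\simeq\frac{4\pi^2t^{\theta_0}}{\prod_{j=3,4}\prod_\pm\Gamma(\frac12+\ell_j\pm a)}.
\end{equation*}
These are the leading terms of $\exp\partial_a\W_s$ and $\exp2\partial_{\theta_0}\W_s$. By \eqref{eq:flow}, the agreement is exact. Moreover $\W_s$ is symmetric in $\mu_2,\mu_3,\mu_4$, by the symmetry found in Section 3. Let $K_j$ be $K_2$ with $\mu_2\leftrightarrow\mu_j$. Then, for some branches of the logarithms,
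\begin{equation}
d\W_s=E\,d\log t+\log(sH)\,da-\sum_{j=2}^4\log K_j\,d\mu_j.
\label{eq:dWs}
\end{equation}

Now write $X_+=e^{2\pi i\nu}$ and define
\begin{multline}
F=\frac1{2\pi i}\Big[\Li_2(-sZ)+\Li_2(-Z/s)+\Li_2(-m_1X_+Z)+\Li_2(-X_+/m_1)
-\sum_{j=2}^4\Li_2(m_1m_jZ)\Big]\\
+\pi i\Big(a^2-\nu+\mu_1+2\mu_1^2-\frac12\sum_{j=1}^4\mu_j^2\Big).
\label{eq:F}
\end{multline}
By \eqref{eq:saddle}, this depends only on $a$, $\nu$ and $\mu$. The same equation says that $Z\partial_ZF$ is an integer. Branches of $\Li_2(x)$ differ by multiples of $2\pi i\log x$ and constants, so we can and do choose them to make this integer zero. Derivatives of $F$ can then be taken at fixed $Z$. Using $x\Li_2'(x)=-\log(1-x)$ with \eqref{eq:Z}--\eqref{eq:J}, we find
\begin{equation}
e^{\partial_aF}=sH,\qquad e^{\partial_\nu F}=Y^{-1},\qquad e^{2\partial_{\theta_0}F}=-m_1J/k.
\end{equation}
Both $F$ and $Z$ are symmetric in $\mu_2,\mu_3,\mu_4$. Subtracting $dF$ from \eqref{eq:dWs} and using \eqref{eq:J} therefore gives, up to an integer multiple of $2\pi i\,da$,
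\begin{equation}
d(\W_s-F)=E\,d\log t+\log Y\,d\nu-\sum_{j=2}^4\log\bar K_j\,d\mu_j,\qquad
\bar K_2=-\frac{2\pi i\,t^{\theta_0}\wk\Phi{L^\up}^2}{m_1Y_0\,\Gamma(1+\theta_0)^2}.
\label{eq:dV}
\end{equation}
Again $\bar K_3$ and $\bar K_4$ are obtained by permutation.

The functions $X_+$, $Y$ and $\bar K_j$ are meromorphic on all of $\mathbb C^5$. Let $\mathscr D$ be the analytic hypersurface formed by their zeros and poles, together with the points where $s^2=1$ or an argument of $\Li_2$ in \eqref{eq:F} is $0$, $1$ or $\infty$. Its complement is connected. By \eqref{eq:dV}, $\W_s-F$ continues along every path in the complement, and so does $\W_s$.

Continue to large $t$, with $E=E_+(\nu,t)$ and generic $\nu,\mu$. There \eqref{eq:dV} shows that $\W_s-F-\W_u$ depends only on $\nu$ and $\mu$. Its derivatives can thus be evaluated as $t\to+\infty$. From \eqref{eq:whit} and \eqref{eq:Wu},
\begin{equation*}
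Y\simeq\frac{4\pi^2e^{-t}t^{4\nu}}{\Gamma_1\Gamma_2\Gamma_3\Gamma_4}\simeq e^{\partial_\nu\W_u},\qquad
\bar K_j\simeq\frac{\Gamma_1}{\Gamma_j}\simeq e^{-\partial\W_u/\partial\mu_j}.
\end{equation*}
All these derivatives therefore lie in $2\pi i\mathbb Z$. The branch of $\nu$ chosen at small $t$ was arbitrary, so the argument applies to every path. This proves our main result.

\medskip
\noindent\emph{As functions of $(\log t,E,\mu)$, the blocks \eqref{eq:Ws} and \eqref{eq:Wu} continue analytically along all paths in $\mathbb C^5\setminus\mathscr D$. At any common endpoint,}
\begin{equation}
\W_s(a,t)=\W_u(\nu,t)+F(a,\nu,\mu),
\label{eq:main}
\end{equation}
\emph{up to a branch term. This term is a numerical constant plus $2\pi i$ times an integer combination of $a$, $\nu$ and the $\mu_j$.}
\medskip

Changing branches of $\G$ and $\Li_2$ produces terms of this same form. Since $F$ does not contain $t$, \eqref{eq:main} includes the conjecture of \cite{CC}.

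It also makes the relation between the two labels explicit. At $E=E_+(\nu,t)$ we have found
\begin{equation}
Y=e^{\partial_\nu\W_u}=4\pi^2S(\nu,\mu)\,e^{-t}t^{4\nu}e^{\partial_\nu U},\qquad
S(\nu,\mu)=\prod_{j=1}^4\frac1{\Gamma(\frac12+\nu-\mu_j)}.
\label{eq:Y}
\end{equation}
The outer members are holomorphic, so their equality holds for all $\nu,\mu$, throughout the domain of $E_+$. Substituting $X_-=(1+Y)/X_+$ in \eqref{eq:cubic} gives
\begin{equation}
2\cos\pi\sigma=\frac1Y\prod_{j=1}^42\cos\pi(\nu-\mu_j)+e^{-2\pi i\nu}\sum_{j=1}^4m_j^{-1}+e^{-4\pi i\nu}(2+Y)
\end{equation}
whenever $S(\nu,\mu)\ne0$.

\section{Large order behavior}

On the positive axis both $E_+$ and $E_-$ are defined. From $X_+X_-=1+Y$ and \eqref{eq:period}, they are related exactly by
\begin{equation}
E_+(\nu,t)=E_-\Big(\nu-\frac{\log(1+Y)}{2\pi i},\,t\Big).
\label{eq:jump}
\end{equation}
Their difference is thus $\Delta=E_+-E_-=-Y\partial_\nu E_-/2\pi i+O(tY^2)$. By \eqref{eq:Y},
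\begin{equation*}
\Delta(t;\nu,\mu)\sim-2\pi i\,S(\nu,\mu)\,e^{-t}t^{4\nu+1}\sum_{j\ge0}\frac{h_j}{t^{j}},\qquad
\sum_{j\ge0}\frac{h_j}{t^{j}}=-\frac{\partial_\nu\hat E}{t}\exp\Big(-\sum_{n\ge1}\frac{\partial_\nu E_n}{n\,t^n}\Big).
\end{equation*}
In particular $h_0=1$ and $h_1=-4\nu-\partial_\nu E_1$. If $S(\nu,\mu)=0$, then $\Delta$ vanishes identically. By \eqref{eq:sym}, the jump across the negative axis at $t=-\tau$ is $-\Delta(\tau;-\nu,-\mu)$.

We now use a dispersion relation, following Bender and Wu \cite{BW}. Apply Cauchy's formula to $E_\pm+\nu t-2\nu^2$, which is $O(1/t)$, in the two half-planes outside a large circle $|t|=\rho$. Expanding the kernel in $1/t$ gives
\begin{equation*}
E_n=-\frac1{2\pi i}\int_\rho^\infty\big[\Delta(\tau;\nu,\mu)+(-1)^n\Delta(\tau;-\nu,-\mu)\big]\tau^{n-1}d\tau+O(\rho^n).
\end{equation*}
Inserting the expansion of $\Delta$, we obtain, \emph{for all complex $\nu,\mu$ and every fixed $N$,}
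\begin{equation}
\begin{gathered}
E_n=I_n(\nu,\mu)+(-1)^nI_n(-\nu,-\mu)+O(\rho^n),\\
I_n(\nu,\mu)=S(\nu,\mu)\Big[\sum_{j<N}h_j\,\Gamma(n+1+4\nu-j)+O\big(\Gamma(n+1+4\nu-N)\big)\Big].
\end{gathered}
\label{eq:large}
\end{equation}

Suppose that $S(\nu,\mu)$ or $S(-\nu,-\mu)$ is nonzero. The two terms cannot cancel at consecutive values of $n$, because of the alternating sign. Hence $\limsup|E_n/n!|^{1/n}=1$. The two constants both vanish exactly when
\begin{equation}
\mu_i=\nu+\tfrac12+n_+,\qquad\mu_j=\nu-\tfrac12-n_-\qquad
\text{for some $i,j$ and integers $n_\pm\ge0$.}
\label{eq:qes}
\end{equation}
In that case $E_n=O(\rho^n)$. Both tails of \eqref{eq:cf} also terminate, so the sum is a root of a tridiagonal determinant of size $n_++n_-+1$. We arrive at the following alternative.

\medskip
\noindent\emph{The series $\hat E$ converges if and only if \eqref{eq:qes} holds. Its sum is then algebraic in $t$, of degree at most $n_++n_-+1$. In all other cases it diverges factorially.}
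\medskip

Convergence at quasi-exactly solvable points was observed for particular potentials in \cite{KSTU}. For the confluent Heun equation, we see that these are the only convergent cases.

\section{Examples: Mathieu, spheroidal and radial equations}

\subsection{The Mathieu equation}

Take $\theta_0=\theta_1=\frac12$, $\kappa=0$ and $\nu=(2m+1)/4$, where $m\ge0$ labels the band. Then $S(-\nu,-\mu)=0$, and the duplication formula gives $S(\nu,\mu)=4^m/(\pi\,m!^2)$. Here $E_1=4\nu^3+\frac34\nu$, so $h_1=-\frac52$ for the lowest band, and
\begin{equation}
E_n=\frac{(n+1)!}{\pi}\Big(1-\frac5{2n}+O(n^{-2})\Big).
\end{equation}
This is the known behavior for the cosine potential \cite{SR,DU}, and it checks the sign and normalization in \eqref{eq:large}.

\subsection{Angular spheroidal harmonics}

In this subsection $s$, $\ell$ and $m$ are the usual quantum numbers, $\gamma$ is the spheroidicity and $\lambda$ is the separation constant. The dictionary of \cite{CC}, combined with \eqref{eq:sym}, gives
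\begin{equation*}
t=4\gamma,\qquad\lambda=-\gamma^2-E+\tfrac12(m^2-2s-1),\qquad
\{\mu_j\}=\{-\tfrac m2,-\tfrac m2,\tfrac m2+s,\tfrac m2-s\}.
\end{equation*}
The large frequency series $\lambda=-\gamma^2+2q\gamma+\ldots$ of \cite{COW} corresponds to $\nu=q/2$. Its coefficient of $\gamma^{-n}$ is $-4^{-n}E_n$, whose growth is given by \eqref{eq:large} with
\begin{equation}
S(\nu,\mu)^{-1}=\Gamma\big(\tfrac{q+m+1}2\big)^2\,\Gamma\big(\tfrac{q-m+1}2-s\big)\,\Gamma\big(\tfrac{q-m+1}2+s\big).
\end{equation}

Table 1 of \cite{CC} treats $s=-2$, $\ell=2$ and $m=0,1,2$, for which $q=1-m$. All three modes satisfy \eqref{eq:qes}, with $n_-=0$ and $n_+=m+1$, so all three series converge. Compare the large frequency behavior of the Teukolsky--Starobinsky constants in \cite{TC}. For $m=0$, equation \eqref{eq:cf} is $D(\frac12)D(\frac32)=-3$, and the series sums to
\begin{equation}
-\gamma^2+4\gamma-1-\sqrt{4(\gamma-1)^2-3}.
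\end{equation}
At $\gamma=3$ this is $2-\sqrt{13}=-1.605551\ldots$. The table lists $-1.6055512$ for the expansion and $-1.6135162$ for the true eigenvalue. The gap between them is therefore not a truncation error.

\subsection{The radial equation}

For quasi-normal modes, \cite{CC} imposes $\nu\in\mu_4+\frac12+\mathbb Z$. One tail of \eqref{eq:cf} then terminates, and the other is a one-sided fraction of Jaff\'e--Leaver type. The relevant values of $t$ lie off the rays on which the tau function expansions of \cite{LNR} are given, but Section 3 covers every non-real $t$. The roots of the fraction satisfy the monodromy condition $X_\pm=-m_4^{\pm1}$ exactly. The approximants converge exponentially in $\sqrt N$, which accounts for the convergence reported there.

\section{Discussion}

We have related the small and large $t$ irregular blocks by an explicit function of the monodromy data. The large $t$ continued fraction played two roles. As a Fourier expansion through the irregular point, it gives the parameter $\nu$ an exact meaning at finite $t$. Its symmetry in the $\mu_j$ also reduces the dependence on three external weights to a single derivative.

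The large $t$ block does not depend on a choice of resummation within its sector. The differences $E_+-E_-$ are exponentially small on both overlaps, so the Ramis--Sibuya theorem \cite{Lod} makes \eqref{eq:series} a Gevrey expansion of order one. Since the sectors are wider than $\pi$, the functions $E_\pm$ are its Borel sums.

Two questions remain. Formula \eqref{eq:main} holds along every path, but it does not say which branch of $\nu$ is reached when $t$ goes to infinity along a given ray at fixed $\sigma$. That requires locating the branch points of $E_s$. There is also a second large $t$ expansion, in which $E$ grows like $t^2$ \cite{INS}. Equation \eqref{eq:dWs} is a natural starting point for its connection problem.

\end{document}
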